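\documentclass[12pt,reqno]{amsart}

\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
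\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\title[$p$-adic matrices with symmetry]{Eigenvalues of random $p$-adic matrices with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the local eigenvalue statistics of large symmetric, Hermitian and alternating $p$-adic matrices do not depend on the distribution of the entries. This solves a problem of Shen, who treated matrices without symmetry. For sparse matrices, with or without symmetry, the limit law persists down to the threshold $\log n/n$, and the correlation functions down to $(\log n)^6/n$. We then evaluate several of the limits for odd $p$. A random graph has on average $(p^2+p+1)/(p+1)^2$ eigenvalues in $\mathbb{Z}_p$, and their pair correlation vanishes like $|x-y|\log(1/|x-y|)$. For alternating matrices, we find the exact density of eigenvalues near the origin in both parities.
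\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A guiding principle of random matrix theory is that the local statistics of the eigenvalues of a large matrix are decided by its symmetry type alone. Over $\mathbb{R}$ and $\mathbb{C}$ this is known as Wigner--Dyson universality, and it is the reason one expects a few matrix ensembles to model many unrelated objects.

A $p$-adic version of the theory goes back to Ellenberg, Jain and Venkatesh \cite{EJV11}, who modeled the zeros of $p$-adic $L$-functions by eigenvalues of matrices over $\Z_p$. Shen and Van Peski \cite{SVP26} recently developed the correlation functions of these eigenvalues for the Haar measure on $\Mat_n(\Z_p)$, and the resulting predictions were tested in \cite{KSVP26}. Shen \cite{She26} then showed that the same limits arise for all matrices with independent and sufficiently spread entries.

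These correlation functions concern matrices \emph{without} symmetry, so they say nothing about the adjacency matrix of a random graph. For matrices with symmetry, universality is known for the cokernel, by work of Wood \cite{Woo17}, Nguyen and Wood \cite{NW25}, and Lee \cite{Lee23}. The cokernel, however, sees the characteristic polynomial at one point only. In the introduction of \cite{She26}, Shen poses two problems. The first is to prove eigenvalue universality for symmetric and Hermitian matrices. The second is to decide whether, for sparse matrices, the threshold for eigenvalues is the threshold $\log n/n$ that Jung, Lee and Yu \cite{JLY26} found for cokernels. The computation of the limits in other symmetry types is proposed in \cite[Section~1.1]{SVP26}.

In this paper we solve the first problem completely, and the second for convergence in distribution. We also compute the first densities of the new limits.

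Fix a prime $p$. A \emph{type} consists of a ring $\cO$ with an involution $a\mapsto\bar a$ and a sign $\eps$, taken from the following list.
\begin{itemize}[leftmargin=*]
\item \emph{Symmetric}: $\cO=\Z_p$ and $\eps=1$.
\item \emph{Hermitian}: $\cO$ is the maximal order of a split, inert or ramified quadratic \'etale $\Q_p$-algebra, with its conjugation, and $\eps=1$.
\item \emph{Alternating}: $\cO=\Z_p$ and $\eps=-1$.
\end{itemize}
A matrix $A\in\Mat_n(\cO)$ has the given type if $A_{ji}=\eps\overline{A_{ij}}$ for all $i,j$. Its characteristic polynomial $f_A:=\det(T-A)$ lies in $\Z_p[T]$. When $\cO=\Z_p\times\Z_p$, a Hermitian matrix is a pair $(X,X^\top)$ with $X\in\Mat_n(\Z_p)$ arbitrary, so matrices without symmetry are included. \emph{In the alternating type, $n$ always runs through integers of a fixed parity.}

A random element of $\cO$ or $\Z_p$ is \emph{$\alpha$-balanced} if each coset of each subgroup of index $p$ has probability at most $1-\alpha$. For example, an element of $\cO$ whose coordinates in a $\Z_p$-basis are independent and $\alpha$-balanced is $\alpha$-balanced. A random matrix of a given type is \emph{$\alpha$-balanced} if its entries $A_{ij}$ with $i\le j$ are independent and those with $i<j$ are $\alpha$-balanced. If $p=2$ and $\eps=1$, we also ask that the diagonal entries be $\alpha$-balanced in $\Z_2$. The Haar measure of each type is $\frac12$-balanced.

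We record eigenvalues in two ways. First, let $h\in\Z_p[T]$ be monic and nonconstant. For a monic $f\in\Z_p[T]$, let $f^{(h)}\in\Z_p[T]$ be the monic factor formed by the roots $x$ with $\abs{h(x)}<1$. It lies in the space $\bigsqcup_{d\ge0}\Z_p^d$ of monic polynomials, which carries the disjoint union topology.

Second, let $K_1,\dots,K_k$ be finite extensions of $\Q_p$. Let $\cO_{K_i}^{\mathrm{new}}$ be the set of integers of $K_i$ that generate $K_i$ over $\Q_p$, and let $U$ be open and closed in $\prod_i\cO_{K_i}^{\mathrm{new}}$. We write $Z_U(f)$ for the number of tuples in $U$ consisting of pairwise non-conjugate roots of $f$. The expectations of the $Z_U$ are the integrals of the correlation functions of \cite{SVP26}.

\begin{theorem}[cf.~\cite{She26}]
Fix $\alpha>0$, and let $A_n\in\Mat_n(\Z_p)$ have $n^2$ independent $\alpha$-balanced entries. Then $f_{A_n}^{(h)}$ converges in distribution, $\E Z_U(f_{A_n})$ converges, and both limits are those of the Haar measure.
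\end{theorem}

Our main result extends this to every type and to sparse matrices.

\begin{theorem}\label{thm:main}
Fix a type. For each $h$ there is an almost surely squarefree random monic polynomial $P^{(h)}$ with the following properties. Let $A_n$ be any $\alpha_n$-balanced $n\times n$ matrices of this type.
\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=*]
\item If $\liminf n\alpha_n/\log n>1$, then $f_{A_n}^{(h)}\to P^{(h)}$ in distribution. Moreover, $Z_U(f_{A_n})\to Z_U(P^{(h)})$ in distribution whenever $\abs{h}<1$ on the integers of $K_1,\dots,K_k$.
\item If $n\alpha_n\ge(\log n)^6$ for large $n$, then for such $h$ all moments of $Z_U(f_{A_n})$ converge to those of $Z_U(P^{(h)})$. In particular, $\lim\E Z_U(f_{A_n})$ exists and is the same as for the Haar measure.
\end{enumerate}
\end{theorem}

For given fields $K_i$, one may take $h=T^{p^r}-T$ with $r$ sufficiently divisible. The constant $1$ in (a) cannot be lowered for symmetric matrices, alternating matrices, or matrices without symmetry. Indeed, let the free entries be $1$ with probability $c\log n/n$ and $0$ otherwise, where $c<1$. Then the number of zero rows tends to infinity in probability, and so does $\deg f_{A_n}^{(T)}$.

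We next describe the limits on $\Z_p$. Write $t:=p^{-1}$, and let $\rho_1(x)$ and $\rho_2(x,y)$ be the densities of $U\mapsto\lim\E Z_U(f_{A_n})$ on $\Z_p$ and $\Z_p^2$. Without symmetry, $\rho_1=1$ and $\rho_2(x,y)\sim(1+t)\abs{x-y}$ as $y\to x$, by \cite{SVP26}. Both statements change for symmetric matrices.

\begin{theorem}\label{thm:sym}
Let $p$ be odd. In the symmetric type,
\begin{equation}\label{eq:rho1}
\rho_1(x)=\frac{p^2+p+1}{(p+1)^2}.
\end{equation}
If $\abs{x-y}=t^m$ with $m\ge1$, then $\rho_2(x,y)$ depends only on $p$ and $m$, and
\begin{equation}\label{eq:rho2}
\rho_2(x,y)=\big((1-t)\,m+O(1)\big)\abs{x-y},
\end{equation}
with an absolute implied constant.
\end{theorem}

For instance, \eqref{eq:rho1} is the limiting average number of $p$-adic integers among the eigenvalues of a uniform random graph.

Alternating matrices form the Lie algebra of an orthogonal group, and the origin is a special point for them. The next result is thus a $p$-adic counterpart of the two orthogonal one-level densities of Katz and Sarnak \cite{KS99}. It applies, for example, to the $\pm1$ skew adjacency matrix of a random tournament. We write $(a;q)_r:=\prod_{j=0}^{r-1}(1-aq^j)$.

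\begin{theorem}\label{thm:alt}
Let $p$ be odd and $0\ne x\in p\Z_p$. In the alternating type, $\rho_1(x)=1$ for even $n$, while for odd $n$,
\begin{equation}\label{eq:alt}
\rho_1(x)=\sum_{r\ge1}(-1)^{r-1}t^{r(r-1)}(1-t^{4r-1})\frac{(t;t^2)_{r-1}}{(t^2;t^2)_r}\,\abs{x}^{r(2r-1)}.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:main} uses Wood's moment method \cite{Woo17}. The missing input identified in \cite{She26} is an analogue with symmetry of the theorem of Cheong and Yu \cite{CY23} on the cokernel of $T-A$. We obtain it by regarding a homomorphism to a finite module $G$, together with its Fourier variable, as a sequence in the hyperbolic module $G\oplus\widehat G$. Only sequences that span a Lagrangian contribute in the limit. This argument is the same for every type and every prime, and its error terms are explicit.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} attaches a module to each matrix and counts the relevant invariant forms. In Section~\ref{sec:moments}, we compute the moments of this module. Section~\ref{sec:law} passes from moments to eigenvalues and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:sym} and~\ref{thm:alt} are proved in Section~\ref{sec:densities}, and Section~\ref{sec:closing} records what we leave open.

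\section{Preliminaries}\label{sec:prelim}

\subsection{The module of a matrix}

The map $f\mapsto f^{(h)}$ is continuous by Hensel's lemma. After replacing $h$ with $\pm h(T)h(\eps T)$, we may therefore assume that $h(\eps T)=\pm h(T)$. Put
\[
S:=\varprojlim_N\cO[T]/(p,h)^N.
\]
This semilocal ring has an involution given by $a^*=\bar a$ on $\cO$ and $T^*=\eps T$. For a maximal ideal $\fm$ and an $S$-module $M$, write
\[
k_\fm:=S/\fm,\qquad q_\fm:=\abs{k_\fm},\qquad r_\fm(M):=\dim_{k_\fm}M/\fm M.
\]
We call $\fm$ \emph{exceptional} if $\eps=-1$ and $\fm=(p,T)$. With $\fp=\fm\cap\cO$, the ring $D_\fm:=S_\fm/\fp S_\fm$ is a completion of $(\cO/\fp)[T]$, hence a discrete valuation ring. We set $G_{\fm,j}:=D_\fm/\fm^jD_\fm$.

\begin{definition}
An $S$-module $M$ is \emph{admissible} if it is free of finite rank over $\cO$, the characteristic polynomial $\chi_M$ of $T$ on $M$ lies in $\Z_p[T]$, and
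\begin{equation}\label{eq:ranks}
r_\fm(M)=r_{\fm^*}(M)\ \text{ for all $\fm$},\qquad r_\fm(M)\equiv n \bmod 2\ \text{ for exceptional $\fm$}.
\end{equation}
\end{definition}

For a matrix $A$ of our type, let $M(A):=S^n/(T-A)S^n$. This is the direct summand of $\cO^n$ on which $h(A)$ is topologically nilpotent, so $\chi_{M(A)}=f_A^{(h)}$. It is admissible, because the $*$-transpose of $T-A$ is $\eps(T-A)$, and because $T-A$ is alternating modulo an exceptional ideal.

\subsection{Invariant forms}

For a finite $S$-module $G$, let $\cB(G)$ be the group of biadditive maps $\phi\colon G\times G\to\Q/\Z$ such that, for $x,y\in G$ and $a\in\cO$,
\begin{gather}
\phi(y,x)=-\eps\phi(x,y),\qquad\phi(ax,y)=\phi(x,\bar ay),\label{eq:form1}\\
\phi(x,Tx)=0,\qquad\text{and}\qquad\phi(x,x)=0\ \text{ if $\eps=1$}.\label{eq:form2}
\end{gather}
Polarizing $\phi(x,Tx)=0$ gives $\phi(Tx,y)=\phi(x,\eps Ty)$. Hence $\phi$ is \emph{sesquilinear}, that is, $\phi(sx,y)=\phi(x,s^*y)$ for all $s\in S$.

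\begin{lemma}\label{lem:forms}
Let $\fm$ be a maximal ideal, $k=k_\fm$ and $q=q_\fm$.
\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=*]
\item $\abs{\cB(G\oplus k^e)}=\abs{\cB(G)}\,\abs{\cB(k^e)}\,q^{e\,r_{\fm^*}(G)}$.
\item $\abs{\cB(k^e)}\le q^{e(e+1)/2}$, and $\abs{\cB(k^e)}\le q^{e^2/2}$ unless $\fm$ is exceptional.
\item $\abs{\cB(G_{\fm,j})}\le q^jp^{-\lfloor j/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\cB(G\oplus k^e)$ consists of its two restrictions and an arbitrary sesquilinear pairing between $G$ and $k^e$. Such a pairing factors through $G/\fm^*G$, which gives (a).

If $\fm\ne\fm^*$, then the groups in (b) and (c) vanish by sesquilinearity. So let $\fm=\fm^*$. Put $\theta=1$ if $\eps=1$ and $\theta=T$ otherwise, so that always $\phi(x,\theta x)=0$.

For (b), write $\phi=p^{-1}\Tr_{k/\F_p}\circ\beta$, with $\beta$ a sesquilinear form over $k$. It is determined by the entries of its Gram matrix on and above the diagonal. A diagonal entry $c$ satisfies $c^*=-\eps c$, which leaves $q^{1/2}$ choices if $*$ is nontrivial on $k$. If $*$ is trivial on $k$, then $\Tr(\theta a^2c)=0$ for all $a\in k$. The squares generate $k$ additively, so $\theta c=0$. Thus $c=0$ unless $\fm$ is exceptional.

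For (c), the form $\phi$ is determined by the character $\phi(1,\cdot)$ of $G_{\fm,j}$, and this character kills all elements $\theta x^*x$. Since $\theta$ has valuation at most $1$ in $D_\fm$, these elements take at least $\lfloor j/2\rfloor$ distinct valuations below $j$. They therefore generate a subgroup of order at least $p^{\lfloor j/2\rfloor}$.
\end{proof}

\subsection{Two elementary estimates}

Write $\ee(x):=\exp(2\pi ix)$.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=*]
\item If a random element $\zeta$ of $p^{-\nu}\Z/\Z$ takes no value with probability above $1-\alpha$, then $\abs{\E\ee(\zeta)}\le\exp(-4p^{-2\nu}\alpha)$.
\item Let $Q(x)=\beta(x,x)$, where $\beta$ is biadditive on a finite abelian group. If $Q\ne0$, then $Q$ takes each value on at most $5/6$ of the group.
\end{enumerate}
\end{lemma}

\begin{proof}
For an independent copy $\zeta'$ of $\zeta$, we have
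\[
1-\abs{\E\ee(\zeta)}^2=\E\big(1-\cos2\pi(\zeta-\zeta')\big)\ge8p^{-2\nu}\,\Prob(\zeta\ne\zeta')\ge8p^{-2\nu}\alpha,
\]
which gives (a). For (b), fix $z$ with $Q(z)\ne0$. Then
\[
Q(x+y)+Q(x+z)+Q(y+z)-Q(x+y+z)-Q(x)-Q(y)=Q(z),
\]
so the six values on the left are never all equal. For uniform independent $x$ and $y$, each of the six arguments is uniform, and the union bound applies.
\end{proof}

\section{Computation of the moments}\label{sec:moments}

Let $\Sur(M,G)$ be the set of surjective $S$-linear maps from $M$ to $G$. This section proves the following.

\begin{theorem}\label{thm:moments}
Let $A_n$ be $\alpha_n$-balanced.
\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=*]
\item If $\liminf n\alpha_n/\log n>1$, then $\E\abs{\Sur(M(A_n),G)}-\abs{\cB(G)}\to0$ for every finite $S$-module $G$.
\item If $n\alpha_n\ge(\log n)^6$, then for each constant $K$ this convergence is uniform over all $G$ with $pG=0$ and $\abs{G}\le n^K$.
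\end{enumerate}
\end{theorem}

We write $A=A_n$ and $\alpha=\alpha_n$. We assume that $G\ne0$ is killed by $p^\nu$, and we put $\kappa:=4p^{-2\nu}$.

\subsection{The Fourier expansion}

Let $\widehat G:=\operatorname{Hom}(G,\Q/\Z)$ and $H:=G\oplus\widehat G$, and write $\abs{H}=p^\ell$. Give $H$ the $\cO$-module structure and the perfect pairing
\[
a(F,C):=(aF,C\circ\bar a),\qquad b\big((F,C),(F',C')\big):=C'(F)+\eps C(F').
\]
Then $b(\tau,\sigma)=\eps b(\sigma,\tau)$ and $b(a\sigma,\tau)=b(\sigma,\bar a\tau)$. Write $\sigma\perp\tau$ if $b(\cO\sigma,\tau)=0$. In this section, a submodule means an $\cO$-submodule of $H$. There are at most $p^{\ell^2}$ submodules $W$, and each satisfies $\abs{W}\abs{W^\perp}=\abs{G}^2$. We call $W$ \emph{Lagrangian} if $W=W^\perp$.

A homomorphism $M(A)\to G$ is a tuple $(F_i)\in G^n$ with $\sum_iA_{ij}F_i=TF_j$ for all $j$. These equations make the $\cO$-span of the $F_i$ stable under $T$. So the map is onto exactly when this span is $G$. Detecting the $j$-th equation by a sum over $C_j\in\widehat G$ gives
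\begin{equation}\label{eq:fourier}
\E\abs{\Sur(M(A),G)}=\abs{G}^{-n}\sum_\sigma w(\sigma).
\end{equation}
Here $\sigma\in H^n$ runs over the sequences $\sigma_i=(F_i,C_i)$ for which the $F_i$ span $G$ over $\cO$, and
\[
w(\sigma):=\prod_{i<j}\E\,\ee\big(b(A_{ij}\sigma_i,\sigma_j)\big)\prod_i\E\,\ee\big(C_i((A_{ii}-T)F_i)\big).
\]
The quantity $b(A_{ij}\sigma_i,\sigma_j)$ is symmetric in $i$ and $j$. By Lemma~\ref{lem:elementary}(a),
\begin{equation}\label{eq:weight}
\abs{w(\sigma)}\le\exp\big(-\kappa\alpha\,\#\{i<j:\sigma_i\not\perp\sigma_j\}\big).
\end{equation}

\subsection{The main term}

\begin{lemma}\label{lem:main-term}
The sequences that span a Lagrangian contribute $\abs{\cB(G)}$ to \eqref{eq:fourier}, with an error of at most $p^{2\ell^2-n}+p^{\ell^2}e^{-\kappa\alpha n/6}$.
\end{lemma}

\begin{proof}
The Lagrangian $W$ spanned by $\sigma$ projects onto $G$ and has order $\abs{G}$. So it is the graph $\{(x,\phi(x,\cdot)):x\in G\}$ of a biadditive map $\phi$. Such a graph is a Lagrangian submodule exactly when \eqref{eq:form1} holds.

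Fix $W$. At most $p^{\ell^2}(\abs{G}/p)^n$ sequences in $W^n$ fail to span $W$. Adding them, for all $W$, accounts for the first error term. The first product in $w(\sigma)$ equals $1$ on $W^n$, whence
\[
\abs{G}^{-n}\sum_{\sigma\in W^n}w(\sigma)=\prod_{i=1}^n\E\,\ee(\zeta_i),\qquad\zeta_i:=A_{ii}\phi(x,x)-\phi(x,Tx),
\]
with $x$ uniform in $G$ and independent of $A$. If $\phi\in\cB(G)$, then every $\zeta_i$ vanishes, since $A_{ii}=0$ when $\eps=-1$. The product is then $1$.

Let $\phi\notin\cB(G)$. We claim that $\zeta_i$ takes no value with probability above $1-\alpha/6$. If $\eps=-1$, or if $\phi(x,x)$ vanishes identically, then $\zeta_i=-\phi(x,Tx)$ and Lemma~\ref{lem:elementary}(b) applies. Otherwise \eqref{eq:form1} forces $p=2$, so $A_{ii}$ is $\alpha$-balanced. Also $\phi(x,x)\ne0$ with probability at least $1/6$, and the claim follows. By Lemma~\ref{lem:elementary}(a), the product has absolute value at most $e^{-\kappa\alpha n/6}$.
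\end{proof}

\subsection{The core of a sequence}

The following device is a variant of the codes and depth of \cite{Woo17}. Define $\delta_0$ by $(4p)^{\delta_0}=6/5$, and take $\delta\le\delta_0\ell^{-2}$ with $\delta n\ge2$. For each $\sigma\in H^n$, choose a submodule $W$ that minimizes
\[
\#\{i:\sigma_i\notin W\}+\delta n\log_p\abs{W}.
\]
We call $W$ the \emph{core} of $\sigma$, and the indices $i$ with $\sigma_i\notin W$ its \emph{outliers}. Comparing $W$ with $H$ shows that there are at most $\delta\ell n$ outliers. Comparing it with smaller submodules shows that
\begin{equation}\label{eq:core}
\#\{i:\sigma_i\in W\setminus W'\}\ge\delta n\qquad\text{for every submodule $W'\subsetneq W$}.
\end{equation}
Let $\mathcal{E}$ be the sum of $\abs{G}^{-n}\abs{w(\sigma)}$ over the sequences with a Lagrangian core and at least one outlier.

\begin{lemma}\label{lem:errors}
The difference between $\E\abs{\Sur(M(A),G)}$ and $\abs{\cB(G)}$ is, in absolute value, at most
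\begin{equation}\label{eq:errors}
\mathcal{E}+\abs{G}^ne^{-\kappa\alpha\delta^2n^2/4}+2p^{2\ell^2}(3/4)^n+p^{\ell^2}e^{-\kappa\alpha n/6}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:core}, a sequence without outliers spans its core. In view of Lemma~\ref{lem:main-term}, it remains to bound the sequences whose core $W$ is not Lagrangian.

Suppose that $W\not\subseteq W^\perp$. By \eqref{eq:core}, at least $\delta n$ indices $i$ have $\sigma_i\notin W^\perp$. For each of them, $W\cap\sigma_i^\perp$ is proper in $W$, so at least $\delta n$ indices $j$ have $\sigma_j\not\perp\sigma_i$. This gives at least $\delta n(\delta n-1)/2\ge\delta^2n^2/4$ pairs in \eqref{eq:weight}. As there are $\abs{G}^{2n}$ sequences in all, we obtain the second term of \eqref{eq:errors}.

Suppose that $W\subsetneq W^\perp$, so that $\abs{W}\le\abs{G}/2$. The number of choices for the outliers and their values is at most
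\[
\sum_{s\le\delta\ell n}\binom ns\abs{H}^s\le(4\abs{H})^{\delta\ell n}(5/4)^n\le(3/2)^n.
\]
These sequences therefore contribute at most $p^{\ell^2}(3/4)^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

\begin{proof}[Proof of part \textup{(b)}]
Here $\nu=1$ and $\ell=O(\log n)$. Take $\delta=\delta_0\ell^{-2}$. If the core $W$ is Lagrangian and $i$ is an outlier, then $\sigma_i\notin W^\perp$. By \eqref{eq:core}, at least $\delta n$ terms $\sigma_j\in W$ are not orthogonal to $\sigma_i$. Hence
\[
\mathcal{E}\le p^{\ell^2}\sum_{s\ge1}\big(np^\ell e^{-\kappa\alpha\delta n}\big)^s.
\]
For some $c=c(p,K)>0$, we have $\alpha\delta n\ge c(\log n)^4$ and $\alpha\delta^2n\ge c(\log n)^2$. So every term of \eqref{eq:errors} tends to zero uniformly.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Decreasing $\alpha$, we may assume that $\alpha=(1+\eta)\log n/n$ with $\eta>0$ fixed. For fixed $G$ and any fixed small $\delta$, the last three terms of \eqref{eq:errors} tend to zero. We must show that $\mathcal{E}\to0$ if $\delta$ is small enough.

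Fix a Lagrangian $W$, a set $I$ of $s$ indices with $1\le s\le\delta\ell n$, and values $\sigma_i\notin W$ for $i\in I$. Let $\tau$ be uniform in $W$. Letting the other terms of $\sigma$ run freely over $W$, we bound the corresponding part of $\mathcal{E}$ by
\begin{equation}\label{eq:outliers}
\prod_{j\notin I}\E_\tau\prod_{i\in I}\varphi_{ij}(\tau),\qquad\varphi_{ij}(\tau):=\abs*{\E\,\ee\big(b(A_{ij}\sigma_i,\tau)\big)}.
\end{equation}
Let $A_{ij}'$ be an independent copy of $A_{ij}$. Since $W=W^\perp$,
\[
\E_\tau\varphi_{ij}^2=\Prob\big((A_{ij}-A_{ij}')\sigma_i\in W\big)\le1-2\alpha(1-\alpha).
\]
Indeed, $\{a\in\cO:a\sigma_i\in W\}$ is a proper subgroup of finite index, each of its cosets has probability at most $1-\alpha$, and $\alpha\le1/2$. It follows that $\E_\tau(1-\varphi_{ij})\ge\alpha(1-\alpha)$. The truncation
\[
Y_{ij}:=\min(1-\varphi_{ij},\abs{G}\alpha)
\]
also has mean at least $\alpha(1-\alpha)$. For if it differs from $1-\varphi_{ij}$ at some $\tau$, then this $\tau$ alone contributes $\alpha$ to the mean.

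Fix a small $\theta>0$, and let $s':=\min(s,\lfloor\theta/(\abs{G}\alpha)\rfloor)$. Let $Y_j$ be the sum of $Y_{ij}$ over $s'$ elements $i$ of $I$. Then $Y_j\le\theta$, so that
\[
\prod_{i\in I}\varphi_{ij}\le e^{-Y_j}\le1-(1-\theta)Y_j.
\]
If $\theta$ and $\delta\ell$ are small in terms of $\eta$, and $n$ is large, then \eqref{eq:outliers} is at most
\[
\exp\big(-(1-\theta)(1-\alpha)(1-\delta\ell)s'\alpha n\big)\le n^{-(1+\eta/2)s'}.
\]
The terms with $s'=s$ thus contribute at most $p^{\ell^2}\sum_{s\ge1}(\abs{H}n^{-\eta/2})^s=o(1)$.

If $s'<s$, then $n^{-s'}\le ne^{-\theta'n}$, where $\theta':=\theta/((1+\eta)\abs{G})$ does not depend on $\delta$. For small $\delta$, there are at most $e^{\theta'n/2}$ choices of $I$ and $(\sigma_i)_{i\in I}$. These terms also contribute $o(1)$.
\end{proof}

\section{From moments to eigenvalues}\label{sec:law}

We now consider any random admissible modules $M_n$ such that
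\begin{equation}\label{eq:hyp}
\E\abs{\Sur(M_n,G)}\to\abs{\cB(G)}\qquad\text{for every finite $S$-module $G$}.
\end{equation}

\subsection{The degree}

As in \cite{She26}, we control the degree through the number and the size of the Jordan blocks. For an admissible $M$, let $l_\fm(M)$ be the largest $j$ such that $M$ surjects onto $G_{\fm,j}$. The structure theorem over $D_\fm$ gives
\begin{equation}\label{eq:degree}
\deg\chi_M\le\deg h\cdot\sum_\fm r_\fm(M)\,l_\fm(M).
\end{equation}
Write $q=q_\fm$. We have $\abs{\Sur(M,k_\fm)}=q^{r_\fm(M)}-1$, so \eqref{eq:hyp} bounds every moment of $r_\fm(M_n)$ for large $n$. If $l_\fm(M)\ge j$, then there are at least $q^{j-1}$ surjections onto $G_{\fm,j}$. By Lemma~\ref{lem:forms}(c),
\begin{equation}\label{eq:tail}
\Prob(l_\fm(M_n)\ge j)\le2q\,p^{-\lfloor j/2\rfloor}\qquad\text{if }\ \E\abs{\Sur(M_n,G_{\fm,j})}\le2\abs{\cB(G_{\fm,j})}.
\end{equation}
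In particular, \eqref{eq:hyp} implies that $\deg\chi_{M_n}$ is tight.

\subsection{Inversion}

The general theory of such moment problems is due to Sawin and Wood \cite{SW22}. Since we must take the parity condition into account, we reduce directly to a moment problem for ranks, of the kind treated by Heath-Brown \cite{HB94}.

\begin{proposition}\label{prop:inversion}
Assume \eqref{eq:hyp}. Then $\chi_{M_n}$ converges in distribution to a random polynomial $P^{(h)}$ whose law does not depend on the sequence $M_n$.
\end{proposition}

\begin{proof}
Let $R=S/(p^N,h^{N'})$ with $N,N'\ge1$, and put $X_n:=M_n\otimes_SR$. We first show that $\Prob(X_n\cong G)$ has a limit, independent of the sequence, for each finite $R$-module $G$. We may assume that $G$ satisfies \eqref{eq:ranks}, as the probability is zero otherwise.

Let $\Omega$ be a set of representatives for the $*$-orbits of maximal ideals. All products over $\fm$ below run over $\Omega$. Define a finite measure on $\Z_{\ge0}^\Omega$ by
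\[
\mu_n(u):=\E\Big[\abs{\Sur(X_n,G)}\cdot\mathbf{1}\big\{r_\fm(X_n)-r_\fm(G)=u_\fm\text{ for all $\fm\in\Omega$}\big\}\Big].
\]
By Nakayama's lemma, a surjection $X\to G$ extends to one onto $G\oplus\bigoplus_\fm k_\fm^{e_\fm}$ in exactly
\[
\prod_\fm\prod_{0\le i<e_\fm}\big(q_\fm^{r_\fm(X)}-q_\fm^{r_\fm(G)+i}\big)
\]
ways. We apply \eqref{eq:hyp} and Lemma~\ref{lem:forms}(a) to this direct sum. Since $r_\fm(G)=r_{\fm^*}(G)$, the factors $q_\fm^{e_\fm r_\fm(G)}$ cancel, leaving
\[
\sum_u\mu_n(u)\prod_\fm\prod_{0\le i<e_\fm}(q_\fm^{u_\fm}-q_\fm^i)\to\abs{\cB(G)}\prod_\fm\abs{\cB(k_\fm^{e_\fm})}.
\]
Sorting linear maps by their image gives $q^{ue}=\sum_j\binom ej_q\prod_{0\le i<j}(q^u-q^i)$. Hence
\begin{equation}\label{eq:power}
\sum_u\mu_n(u)\prod_\fm q_\fm^{u_\fm e_\fm}\to\abs{\cB(G)}\prod_\fm b_\fm(e_\fm),\qquad b_\fm(e):=\sum_j\binom ej_{q_\fm}\abs{\cB(k_\fm^j)}.
\end{equation}
As $\binom ej_q\le4q^{j(e-j)}$, Lemma~\ref{lem:forms}(b) gives $b_\fm(e)=O(q_\fm^{e(e+1)/2})$ for exceptional $\fm$, and $b_\fm(e)=O(q_\fm^{e^2/2})$ otherwise.

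Let $\mu$ be a pointwise limit of a subsequence of the $\mu_n$. Each moment in \eqref{eq:power} is uniformly integrable, because the higher ones are bounded. So $\mu$ has the limiting moments. For exceptional $\fm$, the coordinate $u_\fm$ is even on the support of $\mu$. Put $d_\fm=2$ in that case and $d_\fm=1$ otherwise, and consider
\[
\Psi_\fm(z):=\prod_{i\ge1}\frac{1-zq_\fm^{-d_\fm i}}{1-q_\fm^{-d_\fm i}}=\sum_{e\ge0}c_\fm(e)z^e.
\]
Euler's expansion gives $c_\fm(e)=O(q_\fm^{-d_\fm e(e+1)/2})$, so $\sum_e\abs{c_\fm(e)}b_\fm(e)$ converges. On the support of $\mu$, the function $\prod_\fm\Psi_\fm(q_\fm^{u_\fm})$ is the indicator of $u=0$. Fubini's theorem now gives
\[
\mu(0)=\abs{\cB(G)}\prod_\fm\sum_{e\ge0}c_\fm(e)b_\fm(e).
\]
This does not depend on the subsequence, so $\mu_n(0)$ converges to it. On the other hand,
\[
\mu_n(0)=\sum_X\Prob(X_n\cong X)\abs{\Sur(X,G)},
\]
where $X$ runs over the finitely many $R$-modules with the same ranks as $G$. As $G$ runs over the same set, the matrix $\abs{\Sur(X,G)}$ is triangular with nonzero diagonal. Inverting it proves the first claim.

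Next, fix $d\ge0$ and take $N'=dN+1$. If $M$ is admissible and $\deg\chi_M=d$, then $\chi_M$ divides $h^d$ modulo $p$. Thus $h^dM\subseteq pM$, and $h^{dN}$ kills $M\otimes R$. Conversely, if $h^{dN}$ kills $M\otimes R$, then $M\otimes R=M/p^NM$ by Nakayama's lemma. This module determines $\deg\chi_M$ and $\chi_M\bmod p^N$.

Hence the event that $\chi_{M_n}$ has degree $d$ and a given residue modulo $p^N$ says that $X_n$ lies in a certain finite set of isomorphism classes. Its probability therefore converges to a limit independent of the sequence. Since the degree is tight and $\Z_p^d$ is compact, the proposition follows.
\end{proof}

\subsection{Multiple roots}

By Theorem~\ref{thm:moments}, we may compute $P^{(h)}$ from Haar matrices. The next proof adapts a reduction to bounded size used in \cite{EJV11,She26}.

\begin{lemma}\label{lem:squarefree}
The polynomial $P^{(h)}$ is almost surely squarefree.
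\end{lemma}

\begin{proof}
Let $A$ be Haar distributed, and work modulo $p^N$. We have $(\cO/p^N)^n=V\oplus V'$, with $h(A)$ nilpotent on $V$ and invertible on $V'$. The summands are free. They are orthogonal for the form $\sum_i\bar x_iy_i$, since the adjoint of $h(A)$ is $\pm h(A)$.

Condition on the pair $(V,V')$, with $V$ of rank $d$. Choose $g\in\GL_n(\cO)$ whose columns reduce to a basis of $V$ followed by one of $V'$. Then $\bar g^\top g\equiv J\oplus J'$, with $J=\bar J^\top\in\GL_d(\cO)$. Our condition on $A$ says exactly that $\bar g^\top Ag\equiv Y\oplus Y'$, with $h(J^{-1}Y)$ nilpotent and $h(J'^{-1}Y')$ invertible.

So $Y$ is a uniform $d\times d$ matrix of our type, conditioned on a nonempty event that depends only on $Y\bmod p$. This event has probability at least $p^{-d^2}$, and $f_A^{(h)}\equiv\det(T-J^{-1}Y)$. Letting $n\to\infty$, we obtain
\[
\Prob\big(\deg P^{(h)}=d,\ p^N\mid\disc P^{(h)}\big)\le p^{d^2}\sup_J\Prob\big(p^N\mid\disc\det(T-J^{-1}Y)\big),
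\]
where now $Y$ is Haar distributed.

For each $J$, the discriminant is a nonzero polynomial in the coordinates of $Y$. Indeed, over $\overline{\Q}_p$ we may take $J=1$, and a generic symmetric, alternating or unrestricted matrix has distinct eigenvalues. The probabilities on the right are thus continuous functions of $J$ that decrease to zero as $N\to\infty$. By Dini's theorem, their supremum tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The convergence of $f_{A_n}^{(h)}$ follows from Theorem~\ref{thm:moments}(a) and Proposition~\ref{prop:inversion}. If $\abs{h}<1$ on the integers of all $K_i$, then $Z_U(f)=Z_U(f^{(h)})$. By the lemmas of Hensel and Krasner, $Z_U$ is locally constant at squarefree polynomials. Lemma~\ref{lem:squarefree} and the continuous mapping theorem complete the proof of (a).

For (b), we have $Z_U(f)\le(\deg f^{(h)})^k$, so it suffices to bound each moment of the degree uniformly in $n$. By \eqref{eq:degree} and the Cauchy--Schwarz inequality, it is enough to bound $\E\,l_\fm(M(A_n))^c$ for each $c\ge1$. Theorem~\ref{thm:moments}(b) shows that the bound in \eqref{eq:tail} holds for all $j\le K\log n$, for any fixed $K$ and large $n$. Choose $K$ so that it is $O(n^{-c})$ at $j=\lfloor K\log n\rfloor$. Since $l_\fm(M(A_n))\le n$, the $c$-th moment is bounded. \qed

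\section{The limiting densities}\label{sec:densities}

Throughout this section, $p$ is odd, $\cO=\Z_p$ and $h=T$, so that $S=\Z_p[[T]]$. Recall that $t=p^{-1}$.

\subsection{A power series model}

Let $\cA$ be Haar distributed among the matrices in $\Mat_n(S)$ with $\cA(\eps T)^\top=\eps\cA(T)$, and put $f:=\det\cA$. Ensembles of this kind were proposed as a heuristic model for random graphs by Lvov and Van Werde \cite{LVW26}.

Almost surely $f\not\equiv0\bmod p$, since $f\bmod p$ is a nonzero polynomial in independent Haar elements of $\F_p[[T^2]]$. Then $\cok\cA$ is admissible, and its characteristic polynomial is the Weierstrass polynomial of $f$.

\begin{lemma}\label{lem:model}
For a compact open $U\subseteq(p\Z_p)^k$, the expected number of tuples in $U$ of distinct simple zeros of $f$ tends to $\E Z_U(P^{(T)})$.
\end{lemma}

\begin{proof}
Let $F\in G^n$ generate $G$ over $S$. By Fourier inversion, $\abs{G}^n\,\Prob(F\cA=0)$ is the number of $C\in\widehat G^n$ such that
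\[
C_j(sF_i)+\eps C_i(s^*F_j)=0\qquad\text{for all $i,j$ and all $s\in S$}.
\]
For such a $C$, the rule $\phi(\sum_js_jF_j,y):=\sum_jC_j(s_j^*y)$ is well defined, as one sees by expanding $y$ in the $F_i$. It gives a sesquilinear form satisfying \eqref{eq:form1}, and \eqref{eq:form2} follows because $p$ is odd. Conversely, each $\phi\in\cB(G)$ gives a solution $C_j=\phi(F_j,\cdot)$.

Hence $\E\abs{\Sur(\cok\cA,G)}$ is $\abs{\cB(G)}$ times the proportion of generating tuples in $G^n$. So \eqref{eq:hyp} holds, and the bound in \eqref{eq:tail} holds for every $j$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Counting eigenvectors}

We use a $p$-adic Kac--Rice formula, as in the work of Evans \cite{Eva06}, Caruso \cite{Car22}, and Shen and Van Peski \cite{SVP26}.

Let $\cX\subseteq\Z_p^d$ be compact and open. Let $\Phi\colon\cX\to\Z_p^d$ depend linearly and continuously on a Haar element of a compact $\Z_p$-module $\Gamma$. Suppose that on each residue class modulo $p$, the map $\Phi$ is given by power series with coefficients in $\Z_p$. Write $J(z)$ for its Jacobian determinant.

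\begin{lemma}\label{lem:kac-rice}
Suppose that the image of $\Gamma$ under evaluation at $z$ has index $\iota(z)$ in $\Z_p^d$, with $\iota$ bounded on $\cX$. Then the expected number of zeros of $\Phi$ with $J\ne0$ is
\[
\int_\cX\iota(z)\,\E\big[\abs{J(z)}\ \big|\ \Phi(z)=0\big]\,dz,
\]
where the conditional law is the Haar measure on the kernel of evaluation at $z$.
\end{lemma}

\begin{proof}
Fix $r$, and let $N$ be large in terms of $r$, $\cX$ and $\sup\iota$. By Hensel's lemma, the set of $z$ with $\Phi(z)\in p^N\Z_p^d$ and $\abs{J(z)}\ge t^r$ is a disjoint union of neighborhoods of the zeros with $\abs{J}\ge t^r$. On each neighborhood $\abs{J}$ is constant, and its volume is $t^{dN}/\abs{J}$. The number of these zeros is therefore
\[
t^{-dN}\int_\cX\mathbf{1}\{\Phi(z)\in p^N\Z_p^d\}\,\mathbf{1}\{\abs{J(z)}\ge t^r\}\,\abs{J(z)}\,dz.
\]
The subgroup of $\Gamma$ defined by $\Phi(z)\in p^N\Z_p^d$ has measure $\iota(z)t^{dN}$. It has the same image in $\Gamma/p^{r+1}\Gamma$ as the subgroup defined by $\Phi(z)=0$. Taking expectations and letting $r\to\infty$ gives the formula.
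\end{proof}

We apply this to $\Phi(v,x)=\cA(x)v$, where $x\in p\Z_p$ and $v\in\mathbb{P}^{n-1}(\Z_p)$. Scaling the first unit coordinate $v_i$ to $1$ splits the projective space into $n$ charts, of total volume $(1-t^n)/(1-t)$. Replacing the $i$-th column of $\cA(T)$ with $\cA(T)v$ does not change the determinant. So at a zero of $\Phi$, the number $f'(x)$ is the determinant of $\cA(x)$ with its $i$-th column replaced by $\cA'(x)v$, which is $\pm J$.

Thus the zeros of $\Phi$ with $J\ne0$ correspond bijectively to the simple zeros of $f$. Since the law of $\cA$ is invariant under $\cA\mapsto g^\top\cA g$ for $g\in\GL_n(\Z_p)$, we may evaluate the integrand at $v=e_1$.

\subsection{Symmetric matrices}

Let $D_n$ be a Haar symmetric matrix in $\Mat_n(\Z_p)$. Igusa's formula for the zeta function of the symmetric determinant \cite[Section~10.3]{Igu00} gives, for $s>0$,
\begin{equation}\label{eq:igusa}
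\lim_{n\to\infty}\E\abs{\det D_n}^s=\frac{1-t}{1-t^{1+s}}\prod_{i\ge1}\frac{1-t^{2i+1}}{1-t^{2i+1+2s}}.
\end{equation}
This is $(1-t^3)/(1+t)$ at $s=1$, and $(1-t)(1-t^5)$ at $s=2$. For a Haar element $u$ of $\Z_p$, we have $\E\abs{u}^s=(1-t)/(1-t^{1+s})$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The Haar measure on symmetric matrices over $\Z_p$ is invariant under adding scalars. So it suffices to treat $x,y\in p\Z_p$, where Lemma~\ref{lem:model} applies.

For one zero, $\iota=1$. Given $\cA(x)e_1=0$, the derivative $f'(x)$ is the Haar element $\cA_{11}'(x)$ times an independent copy of $\det D_{n-1}$. Hence
\[
\rho_1=\frac1{1-t}\cdot\frac1{1+t}\cdot\frac{1-t^3}{1+t},
\]
which is \eqref{eq:rho1}.

For two zeros, we use $\Phi=(\cA(x)v,\cA(y)w)$ on the set where $\Delta:=y-x$ has absolute value $t^m$. At a zero of $\Phi$ we have $\abs{J}=\abs{f'(x)f'(y)}\le t^{2m}$, since $(T-x)(T-y)$ divides $f$. Write
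\[
\cA=X+(T-x)Y+(T-x)(T-y)\,\mathcal{C}.
\]
Here $X,Y,\mathcal{C}$ are independent Haar symmetric matrices, the first two over $\Z_p$ and the last over $S$. Note that $\cA'(x)\equiv\cA'(y)\equiv Y\bmod p^m$. Outside a null set, we may take $v=e_1$ and $w=e_1+p^ie_2$ with $i\ge0$. The equation $\Phi=0$ then reads
\begin{equation}\label{eq:pair}
Xe_1=0,\qquad p^iXe_2+\Delta Yw=0.
\end{equation}

The points $w$ with $i\ge m$ have volume $t^{m(n-1)}$, and there $\iota=t^{-mn}$. For $i<m$ we have $\iota=t^{-m-i(n-1)}$, because $Xe_1=0$ kills the first coordinate of $Xe_2$. So the ranges $i=0$ and $i\ge m$ contribute $O(t^m)$ to the density. For each $i$ with $0<i<m$, the points $w$ have volume $t^{i(n-1)}(1-t^{n-1})$, and the second equation in \eqref{eq:pair} becomes
\[
Y_{11}=-p^iY_{12},\qquad X_{k2}=-p^{-i}\Delta\,(Y_{k1}+p^iY_{k2})\quad(k\ge2).
\]
Conditionally, $u:=Y_{12}$ and $D:=(X_{kl})_{k,l\ge3}$ remain independent and Haar distributed.

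Let $\flat$ denote deletion of the first row and column. Then
\[
f'(x)=v^\top\cA'(x)v\cdot\det X^\flat,\qquad f'(y)=w^\top\cA'(y)w\cdot\det(X+\Delta Y)^\flat.
\]
In both minors, the first row and the first column are divisible by $p^{-i}\Delta$. The following quantities are therefore integral, and modulo $p^{\min(i,m-i)}$ they satisfy
\begin{gather*}
p^{-i}v^\top\cA'(x)v\equiv-u,\qquad p^{-i}w^\top\cA'(y)w\equiv u,\\
p^i\Delta^{-1}\det X^\flat\equiv p^i\Delta^{-1}\det(X+\Delta Y)^\flat\equiv-u\det D.
\end{gather*}
It follows that
\[
\E\big[\abs{J}\ \big|\ \Phi=0\big]=t^{2m}\Big(\frac{1-t}{1-t^5}\,\E\abs{\det D_{n-2}}^2+O\big(t^{\min(i,m-i)}\big)\Big).
\]
Summing over $i$, the density of pairs of simple zeros of $f$ is
\[
t^m\Big((m-1)\,\frac{(1-t^n)(1-t^{n-1})}{1-t^5}\,\E\abs{\det D_{n-2}}^2+O(1)\Big),
\]
with an absolute implied constant.

This density depends on $x$ and $y$ only through $m$, because the law of $\cA$ is invariant under $T\mapsto aT+c$ for $a\in\Z_p^\times$ and $c\in p\Z_p$. By Lemma~\ref{lem:model} it converges to $\rho_2(x,y)$, and \eqref{eq:igusa} at $s=2$ gives \eqref{eq:rho2}.
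\end{proof}

\begin{remark}
The proof shows where the factor $m$ comes from. Two eigenvectors are orthogonal, but over $\Q_p$ this does not keep them apart. Their angle can be any $t^i$ with $0<i<m$, and all these angles contribute about equally.
\end{remark}

\subsection{Alternating matrices}

Let $\cL_m(n)$ be the lattice of $X\in\Mat_n(\Z_p)$ with $X+X^\top\equiv0\bmod p^m$, and let $I_m(n)$ be the mean of $\abs{\det X}$ on it. The standard row-by-row computation gives
\[
I_0(n)=\prod_{i=1}^n\frac{1-t^i}{1-t^{i+1}}=\frac{1-t}{1-t^{n+1}}.
\]
Choosing the radical first, one finds that a uniform alternating $n\times n$ matrix over $\F_p$ has corank $c$ with probability
\[
P(n,c):=t^{\binom c2}\frac{(t;t)_n}{(t;t)_c\,(t^2;t^2)_{(n-c)/2}}\qquad(0\le c\le n,\ c\equiv n\bmod2).
\]
Let $\Pi_m(n)$ be the probability that the Markov chain with these transitions, started at $n$, is at its absorbing state $0$ after $m$ steps. Such corank chains, and their link with Bailey's lemma, are due to Evans \cite{Eva02} and Fulman \cite{Ful01}.

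\begin{lemma}\label{lem:shift}
We have $I_m(n)=I_0(n)\big(1-\Pi_m(n+1)\big)$.
\end{lemma}

\begin{proof}
This is clear for $m=0$. Let $m\ge1$, and condition on $X\bmod p$, of corank $c$. After a change of basis, $X$ has an invertible block $X_{11}$ of size $n-c$, and the other three blocks are divisible by $p$. The block $X_{22}$ is Haar distributed in $p\cL_{m-1}(c)$. It is independent of $X_{21}X_{11}^{-1}X_{12}$, which lies in the same lattice. So the Schur complement is Haar distributed there too, and
\[
I_m(n)=\sum_cP(n,c)\,t^c\,I_{m-1}(c).
\]
The explicit formulas give $P(n,c)\,t^c\,I_0(c)=I_0(n)\,P(n+1,c+1)$. The lemma follows by induction on $m$, since $1-\Pi_{m-1}(0)=0$.
\end{proof}

We need the following form of Bailey's lemma \cite[Chapter~3]{And86}. If
\[
\beta_k=\sum_{r=0}^k\frac{a_r}{(Q;Q)_{k-r}(zQ;Q)_{k+r}}\qquad(k\ge0),
\]
then the same relation holds with $a_r$ replaced by $z^rQ^{r^2}a_r$ and $\beta_k$ replaced by $\sum_{l=0}^kz^lQ^{l^2}\beta_l/(Q;Q)_{k-l}$. The relation holds for the unit pair
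\begin{equation}\label{eq:unit}
\beta_k=\mathbf{1}\{k=0\},\qquad a_r=(-1)^rQ^{\binom r2}\frac{(1-zQ^{2r})(z;Q)_r}{(1-z)(Q;Q)_r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $\abs{x}=t^m$. Modulo $(T^2-x^2)^2$, write
\[
\cA\equiv X+TY+(T^2-x^2)(X'+TY').
\]
The four matrices are independent and Haar distributed over $\Z_p$, with $X,X'$ alternating and $Y,Y'$ symmetric. Then
\[
\cA(x)=X+xY,\qquad\cA'(x)=Y+2x(X'+xY').
\]
At $v=e_1$ we have $\iota=t^{-m}$. The condition $\Phi=0$ says that $Y_{11}=0$ and $X_{k1}=-xY_{k1}$ for $k\ge2$, so that $\cA(x)_{1k}=2xY_{k1}$.

Replace the first column of $\cA(x)$ with $\cA'(x)e_1$, and then divide the first row by $-2x$. The entries in positions $(1,1)$, $(1,k)$ and $(k,1)$ become
\[
-xY_{11}',\qquad-Y_{k1},\qquad Y_{k1}+2x(X_{k1}'+xY_{k1}'),
\]
and the other entries are those of $X+xY$. This matrix is Haar distributed in $\cL_m(n)$. Hence $\E[\abs{J}\mid\Phi=0]=t^mI_m(n)$. By Lemmas~\ref{lem:kac-rice} and~\ref{lem:shift}, the density of simple zeros of $f$ at $x$ is
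\begin{equation}\label{eq:finite-alt}
\frac{1-t^n}{1-t^{n+1}}\big(1-\Pi_m(n+1)\big).
\end{equation}

If $n$ is even, the chain started at $n+1$ never reaches $0$, and the limit is $1$. If $n=2k-1$, put $Q=t^2$ and $z=t^{-1}$, so that $t^{\binom{2l}2}=z^lQ^{l^2}$. One step of the chain acts on the sequence $\Pi_m(2k)/(t;t)_{2k}$ exactly as Bailey's lemma acts on $\beta_k$. Starting from \eqref{eq:unit}, we get
\[
\Pi_m(2k)=(t;t)_{2k}\sum_{r=0}^k\frac{a_r\,t^{mr(2r-1)}}{(t^2;t^2)_{k-r}(t;t^2)_{k+r}}\longrightarrow\sum_{r\ge0}a_r\abs{x}^{r(2r-1)}
\]
as $k\to\infty$. Since $a_0=1$, substitution in \eqref{eq:finite-alt} and Lemma~\ref{lem:model} give \eqref{eq:alt}.
\end{proof}

\section{What remains}\label{sec:closing}

We leave two points open. First, for $n\alpha_n$ between $(1+\eta)\log n$ and $(\log n)^6$, we prove that $Z_U$ converges in distribution, but not that its expectation converges. The only missing ingredient is a bound like \eqref{eq:tail} for Jordan blocks whose size is a large multiple of $\log n$. In this range, the second term of \eqref{eq:errors} is too large to provide one.

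Second, Theorem~\ref{thm:sym} gives only the leading term of $\rho_2$. Without symmetry, $1-\rho_2$ is a Jacobi theta function \cite{SVP26}. We have not found a closed form for symmetric matrices, or for Hermitian matrices over a quadratic field.

\end{document}
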